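\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathscr M}
\newcommand{\LL}{\mathbf L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\mm}{{\bm m}}
\DeclareMathOperator{\HHom}{\mathbf{Hom}}
\DeclareMathOperator{\PPic}{\mathbf{Pic}}
\DeclareMathOperator{\DDiv}{\mathbf{Div}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
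\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Campana curves via convolution on the Jacobian]
{Motivic counting of Campana curves\\ on toric varieties\\
via convolution on the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14E18, 14M25, 11G50}

\begin{abstract}
We give short proofs of Faisant's parametrisation of curves on a Mori Dream
Space and of a corrected form of his motivic Batyrev--Manin--Peyre principle for
Campana curves on split toric varieties. The correction is necessary: once a
tangency condition is imposed, the limit depends on the residue class of the
degree. We compute all these limits, in any genus and with an explicit error
term, from one convolution identity and one dimension estimate.
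\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\C$ be a smooth, projective, geometrically irreducible curve of genus $g$
over a field $k$. Faisant \cite{Fai} states two main results on the moduli space
$\HHom_k(\C,X)$. The first parametrises it when $X$ is a Mori Dream Space. The
second, deduced from the first, is a limit formula for the classes of spaces of
Campana curves when $X$ is toric.

We treat the two results independently. The first is proved in full
(Theorem~\ref{intro-param}). \emph{The second cannot be proved as printed: it
holds if and only if all the multiplicities are equal to one.}
Theorem~\ref{intro-campana} proves it in that case and gives the correct limits,
under the same hypotheses, in all other cases.

\subsection*{Mori Dream Spaces}
Let $X$ be a smooth projective Mori Dream Space with $\Pic(X)\simeq\ZZ^r$. Choose
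homogeneous generators $(s_i)_{i\in I}$ of its Cox ring, with ideal of relations
$\mathcal I_X$ and divisors $\D_i$, and put $U=X\setminus\bigcup\D_i$. As in
\cite{Fai}, suppose that $\C$ has a Poincar\'e sheaf. It determines a
$\Gm$-torsor $\mathcal O(-1)^\times$ over the scheme $\DDiv$ of effective
divisors on $\C$.

\begin{thmintro}[Theorem~\ref{thm-param}]\label{intro-param}
Zariski-locally over the $r$-th power of the Picard scheme of $\C$, the scheme
$\HHom_k(\C,X)_U$ of morphisms whose image meets $U$ is isomorphic over
$\DDiv^I$ to $\widehat X/\Gm^r$. Here
$\widehat X\subset(\mathcal O(-1)^\times)^I$ is the locally closed subscheme
defined by the linear equivalences between the $\D_i$, the ideal $\mathcal I_X$
and the coprimality conditions.
\end{thmintro}

This implies the piecewise isomorphism of \cite[Theorem 6.7]{Fai}, which is the
precise form of \cite[Theorem 1]{Fai}.

\subsection*{Campana curves on toric varieties}
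Now let $X$ be a smooth projective split toric variety of dimension $n$ and
Picard rank $r$, with torus $U$, boundary divisors $(\D_i)_{i\in I}$ and
primitive ray generators $\rho_i\in\ZZ^n$. Fix positive integers
$\mm=(m_i)_{i\in I}$ and put
\[
m=\max_i m_i,\qquad
\D_\epsilon=\sum_i\Bigl(1-\frac1{m_i}\Bigr)\D_i,\qquad
w(v)=\sum_i\frac{v_i}{m_i}\quad(v\in\ZZ^I).
\]
A morphism $f:\C\to X$ meeting $U$ is a \emph{Campana curve} if every geometric
point of $f^*\D_i$ has multiplicity at least $m_i$, for all $i$. Let $H_d$ be the
space of Campana curves with $(\deg f^*\D_i)_i=d$. It is empty unless $d\in\NN^I$
and $\sum d_i\rho_i=0$; we call such a vector a \emph{degree}. Write $J$ for the
Jacobian of $\C$, write $\LL$ for the class of the affine line, and set
\[
h_d=[H_d]\,\LL^{-w(d)-n(1-g)}.
\]
When $\C$ has a divisor of degree one, \cite[Theorems 2 and 8.4]{Fai} assert that,
as $\min d_i\to\infty$, the class $h_d$ tends in the dimensional topology to the
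motivic Tamagawa number
\begin{equation}\label{eq-tau}
\tau=\Bigl(\frac{[J]\LL^{1-g}}{\LL-1}\Bigr)^{r}
\prod_{p\in\C}(1-\LL_p^{-1})^r
\int_{\text{Campana arcs}}\mathrm d\mu_{(X,\D_\epsilon)}.
\end{equation}

For a counterexample, take $\C=X=\PP^1$ and $\mm=(2,1)$. A Campana curve of degree
$(d,d)$, $d\ge2$, is a rational function of degree $d$ without simple zeros. It
has at most $\lfloor d/2\rfloor$ distinct zeros, and these functions form a space
of dimension $\lfloor d/2\rfloor+d+1$. After division by $\LL^{3d/2+1}$, the
dimension alternates between $0$ and $-1/2$, so there is no limit. Here is the
correct statement.

\begin{thmintro}[Theorem~\ref{thm-main} and Section~\ref{sec-compare}]
\label{intro-campana}
Suppose that $\C$ has a divisor of degree one. For $a\in\prod_i\ZZ/m_i\ZZ$, let
$\tau_a$ be the convergent series \eqref{eq-limit}. Every degree $d$ in the class
$a$ satisfies
\[
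\dim(h_d-\tau_a)\le ng+\frac{2g-\min_i(d_i/m_i)}{m+1}.
\]
In particular $h_d\to\tau_a$ as $\min d_i\to\infty$ within this class. Moreover:
\begin{enumerate}
\item If all $m_i$ equal $1$, then $h_d\to\tau$.
\item More generally, if the $m_i\rho_i$ generate $\ZZ^n$, then every class
contains degrees with $\min d_i$ arbitrarily large, and $\sum_a\tau_a=\tau$.
\item If some $m_i$ exceeds $1$, then $h_d$ has no limit, and no subsequence
tends to $\tau$.
\end{enumerate}
\end{thmintro}

\subsection*{Ingredients of the proof}
A curve meeting the torus is an $n$-tuple of rational functions. Counting curves
therefore means counting tuples of divisors, with local conditions on their
multiplicities and one condition on their image in $J^I$. We work in the
Grothendieck ring of varieties over $J^I$, multiplied by convolution, and impose
this last condition only at the end. In this ring the generating series is an
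Euler product. Factoring out the divisors of the form $(m_iA_i)_i$ gives the
identity \eqref{eq-convolution}, and the single inequality \eqref{eq-error} bounds
the error in each of its terms.

This removes several steps from the argument of \cite{Fai}.
\begin{itemize}
\item Theorem~\ref{intro-campana} uses no Cox ring, no universal torsor and no
description of the functor of points of $X$.
\item Linear systems of small degree enter only through the dimension of a
symmetric power of $\C$. There is no flattening stratification, and no splitting
of the error term along pairs of subsets of $I$ as in \cite[\S7.3]{Fai}.
\item The Euler products are built from configurations of labelled points. Their
properties are proved in Lemma~\ref{lem-euler}, without symmetric powers of
non-effective classes and without quoting any convergence lemma.
\item The classical case and the Campana case have the same proof.
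\end{itemize}
The outside inputs are textbook facts on toric varieties and Picard schemes of
curves, and, for assertion (3) only, the Euler--Poincar\'e polynomial.

\subsection*{Relation to other works}
\subsubsection*{Curves on toric varieties}
The use of a motivic M\"obius function in this problem is due to Bourqui
\cite{BouA}. It was developed in \cite{BDH,FaiA} for $\C=\PP^1$ and in \cite{Fai}
for any genus. We keep from these works the plan of combining M\"obius inversion
with Riemann--Roch. Bilu and Faisant \cite{BF} gave another proof of assertion (1),
in characteristic zero, by constructing a motivic Poisson formula for tori.
Reading intersection multiplicities from the valuations of a point of the torus
is the point of view of Batyrev and Tschinkel \cite{BT}, also used in \cite{BF}.

\subsubsection*{Campana points}
Over number fields, the leading constant is expected to be a sum of twisted Euler
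products \cite{CLTT}; see \cite{SS} for toric varieties. Chen, Lehmann and
Tanimoto \cite{CLT} count Campana curves $\PP^1\to X$ over finite fields. Their
statement involves an averaging procedure and a sum over characters, and they
observe that these characters do not seem to appear in \cite{Fai}.
Theorem~\ref{intro-campana} shows that the motivic statement itself has to be
modified. Our factorisation imitates the classical extraction of $\zeta(ms)$ from
the Dirichlet series of $m$-full integers.

\subsubsection*{Euler products and torsors}
Motivic Euler products are due to Bilu \cite{Bil}. The construction by labelled
configurations, and the bijection which makes it multiplicative, come from the
power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}, who also
consider versions over a monoid \cite[\S7]{GLMb}. Dimensional limits of spaces of
divisors with restricted multiplicities were studied by Vakil and Wood \cite{VW}.
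Lemma~\ref{lem-cox} is a form of the theorem of Cox \cite{Cox} and Bourqui
\cite{BouB} quoted in \cite{Fai}; we include its proof.

\subsection*{Organisation of the paper}
Section~\ref{sec-tools} contains the two tools needed for counting.
Theorem~\ref{intro-param} is proved in Section~\ref{sec-mds}, which is independent
of the others. The estimate of Theorem~\ref{intro-campana} is proved in
Section~\ref{sec-toric}, and assertions (1)--(3) in Section~\ref{sec-compare}.

\subsection*{Convention}
A variety is a separated $k$-scheme of finite type. We write $\PPic$ for the Picard
scheme of $\C$ and $\DDiv^j$ for the $j$-th symmetric power of $\C$, which is empty
if $j<0$. For $b\in\ZZ^I$ we put $\DDiv^b=\prod_i\DDiv^{b_i}\subset\DDiv^I$ and
$|b|=\sum b_i$. Outside Section~\ref{sec-mds}, we fix a divisor $\xi$ of degree one
on $\C$.

\section{Varieties over the Jacobian and motivic Euler products}\label{sec-tools}

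\subsection{The convolution ring}
Let $I$ be a finite set and $B=J^I$. The group $K_0(B)$ is generated by the classes
$[Y]$ of varieties over $B$, subject to the cut-and-paste relations and to
$[Y]=[Y']$ whenever some $B$-morphism $Y\to Y'$ is bijective on geometric points.
The latter relations are redundant in characteristic zero
\cite[Chap.~2, \S4.4]{CNS}. In positive characteristic they give the modified
group of \cite[\S1.1]{Fai}. Constructible sets have classes, and a $B$-morphism
which is injective on geometric points identifies the class of its source with
that of its image. The product
\[
[Y\xrightarrow{\varphi}B]*[Y'\xrightarrow{\varphi'}B]
=[Y\times_kY'\xrightarrow{\varphi+\varphi'}B]
\]
makes $K_0(B)$ a commutative algebra over the Grothendieck ring of $k$, with unit
$[\{0\}\to B]$.

Fix an integer $q\ge1$, and let $\M_B$ be obtained from $K_0(B)$ by inverting $\LL$
and adjoining a root $\LL^{1/q}$. For real $c$, we write $\dim\alpha\le c$ if
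$\alpha$ is an integral combination of elements $[Y]\LL^j$ with
$j\in\frac1q\ZZ$ and $\dim_kY+j\le c$. These bounds add under $*$. We denote the
completion for this filtration by $\widehat\M_B$, and use the same notation for the
filtration there. Replacing $B$ by a point gives $\M_k$ and $\widehat\M_k$.

We use three $\M_k$-linear operations: the ring morphism $\int_B:\M_B\to\M_k$
which forgets the map to $B$; the composition $\psi_*$ with an endomorphism $\psi$
of $B$; and the restriction $\alpha\mapsto\alpha|_{B'}$, which keeps the part lying
over a closed subvariety $B'$. None of them increases dimension, so all three
extend to the completions.

Varieties over $\DDiv^I$ are regarded as varieties over $B$ through the additive map
\[
\pi:\DDiv^I\to B,\qquad (D_i)_i\mapsto\bigl([D_i-\deg(D_i)\xi]\bigr)_i .
\]

\subsection{Euler products}
Let $t=(t_i)_{i\in I}$. A series $F\in\NN[[t]]$ with constant term $1$ can be written
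$F=\sum_{s\in\Lambda}t^{v(s)}$, where $\Lambda$ is a set of \emph{labels} in which
exactly one element, denoted $0$, has $v(0)=0$. A \emph{configuration} assigns a
label to each geometric point of $\C$, almost all labels being $0$. The
configurations in which each label $s\ne0$ occurs $n_s$ times are parametrised by
\[
\Bigl\{(A_s)\in\prod_{s\ne0}\DDiv^{n_s}\ \Bigm|\ \sum_sA_s\text{ is reduced}\Bigr\},
\]
an open subvariety of dimension $\sum n_s$. Let $\Conf(\Lambda)$ be the disjoint
union of these varieties. It maps to $\DDiv^I$ by $(A_s)\mapsto\sum v(s)A_s$. The
part $\Conf^e(\Lambda)$ above $\DDiv^e$, on which $\sum n_sv(s)=e$, is of finite
type. We set
\[
\Eul(F)=\sum_{e\in\NN^I}[\Conf^e(\Lambda)]\,t^e\in K_0(B)[[t]].
\]
If $\Lambda$ is a subset of $\NN^I$ containing $0$ and $v$ is the inclusion, then
$\Conf^e(\Lambda)\to\DDiv^e$ is injective on geometric points. Its image is the
constructible set $\DDiv^e_\Lambda$ of tuples whose vector of multiplicities at each
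geometric point of $\C$ belongs to $\Lambda$. Hence
\begin{equation}\label{eq-subset}
\Eul\Bigl(\sum_{v\in\Lambda}t^v\Bigr)=\sum_e[\DDiv^e_\Lambda]\,t^e .
\end{equation}

\begin{lemma}\label{lem-euler}
The map $\Eul$ extends uniquely to a multiplicative map on all series
$G\in\ZZ[[t]]$ with constant term $1$. If $\ell$ is a real linear form with
$\ell(v)\ge1$ for every non-constant monomial $t^v$ of $G$, then the coefficient of
$t^e$ in $\Eul(G)$ has dimension at most $\ell(e)$.
\end{lemma}

\begin{proof}
If $F$ and $F'$ have label sets $\Lambda$ and $\Lambda'$, then $FF'$ has label set
$\Lambda\times\Lambda'$. Forgetting either component of the labels amounts to adding
up some of the divisors $A_{(s,s')}$, so it defines a morphism
\[
\Conf(\Lambda\times\Lambda')\to\Conf(\Lambda)\times\Conf(\Lambda').
\]
This morphism is bijective on geometric points and compatible with addition in
$\DDiv^I$. Thus $\Eul(FF')=\Eul(F)*\Eul(F')$.

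Separate the positive and negative terms of $G-1$ to write $G=1+G_+-G_-$. Then
\begin{equation}\label{eq-PQ}
G=P/Q,\qquad Q=(1-G_-)^{-1}\in\NN[[t]],\qquad P=1+G_+Q\in\NN[[t]].
\end{equation}
So the series $G$ form the group of fractions of the monoid of series $F$. As each
$\Eul(F)$ has constant term $1$, it is invertible, and the extension exists and is
unique.

The non-constant monomials of $P$ and $Q$ are products of those of $G$, so they
satisfy $\ell\ge1$. Their configuration varieties above $\DDiv^e$ therefore have
dimension $\sum n_s\le\sum n_s\ell(v(s))=\ell(e)$. Thus $\Eul(P)$ and $\Eul(Q)$
satisfy the required bounds. Since $\ell$ is linear, these bounds are preserved by
products and inverses of series with constant term $1$.
\end{proof}

\begin{remark}\label{rem-bilu}
The series $\int_B\Eul(G)$ is Bilu's product $\prod_{p\in\C}G(t)$. Indeed, the two
have the same definition when $G\in\NN[[t]]$, and hers is also multiplicative
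(\cite[\S3.9]{Bil}, \cite[\S6]{BH}). We use this only to match the notation of
\eqref{eq-tau}.
\end{remark}

\subsection{Divisors of large degree}
For $b\in\ZZ^I$, put
\[
\sigma_b=(1-\LL^{-1})^{|I|}\,\LL^{-|b|}\,[\DDiv^b],
\qquad
\sigma_\infty=\LL^{-g|I|}\,[B\xrightarrow{\mathrm{id}}B].
\]

\begin{lemma}\label{lem-RR}
For all $b\in\ZZ^I$ and $0\le\eta\le1$, we have
$\dim(\sigma_b-\sigma_\infty)\le\eta\,(2g-\min b_i)$.
\end{lemma}

\begin{proof}
Both classes have dimension at most $0$, which settles the case $\min b_i\le2g$.
Suppose that $\min b_i>2g$. A curve with a divisor of degree one has a Poincar\'e
sheaf, so by Riemann--Roch $\DDiv^{b_i}\to J$ is the projectivisation of a vector
bundle of rank $b_i+1-g$ (see \cite[\S\S8.2, 9.3]{BLR}). Therefore
$\sigma_b=\sigma_\infty\prod_i(1-\LL^{g-1-b_i})$. The difference has dimension at
most $2g-\min b_i$, and this negative number is at most $\eta(2g-\min b_i)$.
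\end{proof}

\section{Curves on Mori Dream Spaces}\label{sec-mds}

In this section $X$ is smooth, projective and geometrically integral, and $\Pic(X)$
is free with basis $\mathcal L_1,\dots,\mathcal L_r$. For $\lambda\in\ZZ^r$, let
$\mathcal L^\lambda$ be the corresponding tensor product. We assume that
\[
\Cox(X)=\bigoplus_{\lambda\in\ZZ^r}H^0(X,\mathcal L^\lambda)
\]
is generated by finitely many non-zero sections $s_i$ of degrees $\lambda_i$. The
notation $\mathcal I_X$, $\D_i$, $U$ is that of the introduction. We call a family
$(u_i)_{i\in I}$ of sections of line bundles \emph{coprime} if the $u_i$, $i\in A$,
have no common zero whenever $\bigcap_{i\in A}\D_i=\varnothing$.

\subsection{Morphisms and sections}

\begin{lemma}\label{lem-cox}
Let $\mathcal N_1,\dots,\mathcal N_r$ be line bundles on a $k$-scheme $Y$. Pulling
back the $s_i$ gives a bijection between:
\begin{enumerate}
\item morphisms $f:Y\to X$ equipped with isomorphisms
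$f^*\mathcal L_j\simeq\mathcal N_j$;
\item coprime families $u_i\in H^0(Y,\mathcal N^{\lambda_i})$ satisfying the
homogeneous relations in $\mathcal I_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides are sheaves on $Y$, so we may assume that the $\mathcal N_j$ are trivial.
The first set is then $\mathcal T(Y)$, where
$\mathcal T=\Spec_X\bigoplus_\lambda\mathcal L^\lambda$. The second is $\Omega(Y)$,
where $\Omega\subset\Spec\Cox(X)$ is the open set of points $x$ such that the $\D_i$
with $s_i(x)=0$ have a common point. The natural map $\mathcal T\to\Spec\Cox(X)$ lands
in $\Omega$, and we must show that it is an isomorphism onto $\Omega$.

Let $s$ be a monomial in the $s_i$ of ample degree. The locus $s\ne0$ in $X$ is
affine. Its preimage in $\mathcal T$ is therefore affine, with ring
$H^0(\mathcal T,\mathcal O)[1/s]=\Cox(X)[1/s]$. So the map is an isomorphism above
$\{s\ne0\}$. These open sets cover $\Omega$. Indeed, let $x\in\Omega$ and let $y$ be a
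common point as above. The monomials of a given very ample degree span the sections
of that degree, so one of them does not vanish at $y$. It involves no $s_i$ which
vanishes at $x$.
\end{proof}

\subsection{Parametrisation}
Fix a Poincar\'e sheaf $\mathscr P$ on $\C\times\PPic$. For $\gamma\in\PPic(S)$, let
$\mathscr P_\gamma$ be its pull-back to $\C\times S$. The universal property of
$\mathscr P$ and the equality $H^0(\C\times S,\mathcal O)=H^0(S,\mathcal O)$ give:
\begin{itemize}
\item[(P)] a line bundle on $\C\times S$ of class $\gamma$ is isomorphic to
$\mathscr P_\gamma$ Zariski-locally on $S$, and the isomorphism is unique up to a unit
on $S$.
\end{itemize}
In particular, the pairs $(\gamma,u)$, where $u$ is a section of $\mathscr P_\gamma$
which is non-zero on every fibre, form a $\Gm$-torsor over $\DDiv$ through
$u\mapsto\dv u$. This is $\mathcal O(-1)^\times$.

Every divisor on $X$ is a difference of effective ones, so the $\lambda_i$ generate
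$\ZZ^r$. They thus define closed embeddings $\Gm^r\to\Gm^I$ and
$\PPic^r\to\PPic^I$, the latter being $\beta\mapsto(\lambda_i\cdot\beta)_i$. Its image
is cut out by the linear relations between the classes of the $\D_i$. To evaluate
elements of $\mathcal I_X$ on sections, one has to choose isomorphisms
\begin{equation}\label{eq-choice}
\mathscr P_{\lambda_i\cdot\beta}\simeq
\bigotimes_j\mathscr P_{\beta_j}^{\otimes\lambda_{ij}}\qquad(i\in I),
\end{equation}
a choice left implicit in \cite{Fai}. By (P), they exist over each member $V$ of an
open cover of $\PPic^r$. Fix such a $V$ and such isomorphisms. Let
$\widehat X_V\subset(\mathcal O(-1)^\times)^I$ be the locally closed subscheme where
$(\gamma_i)_i$ lies in $V$, the family $(u_i)_i$ is coprime, and the homogeneous
relations in $\mathcal I_X$ hold. It is stable under $\Gm^r$.

\begin{thm}\label{thm-param}
Let $\HHom_V\subset\HHom_k(\C,X)_U$ be the open subscheme on which
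$([f^*\mathcal L_j])_j$ lies in $V$. Then $\HHom_V\simeq\widehat X_V/\Gm^r$ over
$\DDiv^I$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem-cox} with $Y=\C\times S$ and
$\mathcal N_j=\mathscr P_{\beta_j}$. It identifies the $S$-points of $\widehat X_V$
with the triples consisting of $\beta\in V(S)$, a morphism $f:\C\times S\to X$ meeting
$U$ on each fibre, and isomorphisms $f^*\mathcal L_j\simeq\mathscr P_{\beta_j}$. Under
this identification $\dv u_i=f^*\D_i$, and $\Gm^r$ acts by scaling the isomorphisms.
Given $f\in\HHom_V(S)$, the point $\beta$ is determined. By (P), the isomorphisms
exist locally on $S$ and are permuted simply transitively by $\Gm^r$. So
$\widehat X_V\to\HHom_V$ is a $\Gm^r$-torsor.
\end{proof}

\section{Campana curves on split toric varieties}\label{sec-toric}

We return to the notation of Theorem~\ref{intro-campana}, and take for $q$ any common
multiple of the $m_i$. Call $A\subset I$ a \emph{face} if it is the set of rays of a
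cone of the fan. We use the following standard facts \cite{Ful}.
\begin{itemize}
\item We have $|I|=n+r$, and the $j$-th coordinate of $U=\Gm^n$ has divisor
$\sum_i\rho_{ij}\D_i$.
\item The $\D_i$, $i\in A$, have a common point if and only if $A$ is a face.
\item Each element of $\ZZ^n$ equals $\rho(v):=\sum v_i\rho_i$ for a unique $v\in\NN^I$
whose support is a face. This expresses that the fan is regular and complete.
\end{itemize}
We also write $\rho:B\to J^n$ for the homomorphism given by the same matrix, and put
$B_X=\ker\rho\subset B$. Coordinatewise multiplication by the $m_i$, on $\ZZ^I$ or on
$B$, is denoted by $\mm$.

\subsection{From curves to divisors}
Let $\Lambda$ be the set of $v\in\NN^I$ whose support is a face and whose non-zero
coordinates satisfy $v_i\ge m_i$. Then $H_d$ is the preimage of $\DDiv^d_\Lambda$ under
the morphism $\HHom_k(\C,X)_U\to\DDiv^I$, $f\mapsto(f^*\D_i)_i$. In particular it is
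constructible and has a class in $K_0(B)$.

\begin{lemma}\label{lem-curves}
For every degree $d$, we have $[H_d]=(\LL-1)^n\,[\DDiv^d_\Lambda]|_{B_X}$ in $K_0(B)$.
\end{lemma}

\begin{proof}
Let $D$ be a point of $\DDiv^d_\Lambda$ with values in a field $K$. Since $X$ is proper,
a morphism $f:\C_K\to X$ meeting $U$ is the same as an $n$-tuple of non-zero rational
functions $f_j$, and $\dv f_j=\sum_i\rho_{ij}f^*\D_i$. At each geometric point of the
curve, the multiplicity vectors of $(f^*\D_i)_i$ and of $D$ are supported on faces. By
the uniqueness recalled above, $f$ lies above $D$ if and only if
\[
\dv f_j=\sum_i\rho_{ij}D_i\qquad(1\le j\le n).
\]
As $\rho(d)=0$, the right-hand sides have class $\rho(\pi(D))\in J^n(K)$. Since
$\Pic(\C_K)$ injects into $\PPic(K)$, a solution exists exactly when $\pi(D)\in B_X$.
In that case $U(K)$ acts simply transitively on the solutions.

Let $Z$ be an integral locally closed subvariety contained in
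$\DDiv^d_\Lambda\cap\pi^{-1}(B_X)$. A solution at its generic point spreads out to a
section over a dense open subset $Z'$. The action of $U$ then gives a morphism
$U\times Z'\to H_d|_{Z'}$ which is bijective on geometric points. We conclude by
Noetherian induction.
\end{proof}

\subsection{The local factor}
Put
\[
F=\sum_{v\in\Lambda}t^v=\sum_{A\text{ face}}\ \prod_{i\in A}\frac{t_i^{m_i}}{1-t_i},
\qquad
G=F\prod_{i\in I}(1-t_i^{m_i}),
\qquad
\Eul(G)=\sum_e\mu_e\,t^e .
\]
Call $w(v)$ the \emph{weight} of $t^v$, and compute modulo monomials of weight at least
$2$. Every singleton is a face, so $F\equiv1+\sum_i\sum_{m_i\le j<2m_i}t_i^j$, while
$\prod(1-t_i^{m_i})\equiv1-\sum t_i^{m_i}$. Hence
\begin{equation}\label{eq-G}
G\equiv1+\sum_i\ \sum_{m_i<j<2m_i}t_i^j .
\end{equation}
Every non-constant monomial of $G$ thus has weight at least $1+1/m$. From now on let
$\eta=1/(m+1)$. Lemma~\ref{lem-euler}, with $\ell=(1-\eta)w$, gives
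\begin{equation}\label{eq-mu}
\dim\bigl(\mu_e\LL^{-w(e)}\bigr)\le-\eta\,w(e).
\end{equation}

\subsection{Passing to the limit}
Write $[\mm]$ for the class of $\mm:B\to B$. For $a\in\ZZ^I/\mm\ZZ^I$, define
\begin{equation}\label{eq-limit}
\Theta_a=\Bigl(\frac{\LL^{1-g}}{\LL-1}\Bigr)^{r}
\sum_{\substack{e\in\NN^I\\ e\equiv a}}\LL^{-w(e)}\,\bigl(\mu_e*[\mm]\bigr)\big|_{B_X}
\in\widehat\M_B,
\qquad
\tau_a=\int_B\Theta_a .
\end{equation}
The series converges by \eqref{eq-mu}.

\begin{thm}\label{thm-main}
Let $d$ be a degree in the class $a$, and let $\delta=\min_i(d_i/m_i)$. In
$\widehat\M_B$,
\[
\dim\Bigl([H_d]\,\LL^{-w(d)-n(1-g)}-\Theta_a\Bigr)\le ng+\eta\,(2g-\delta).
\]
Consequently the same bound holds for $h_d-\tau_a$ in $\widehat\M_k$.
\end{thm}

\begin{proof}
We have $F=G\cdot\sum_{v\in\mm\NN^I}t^v$. Apply $\Eul$ and \eqref{eq-subset}. The set
$\DDiv^{\mm b}_{\mm\NN^I}$ is the image of $\DDiv^b$ under the map
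$(A_i)\mapsto(m_iA_i)$, which is injective on geometric points, so its class is
$\mm_*[\DDiv^b]$. Therefore
\[
[\DDiv^d_\Lambda]=\sum_{e+\mm b=d}\mu_e*\mm_*[\DDiv^b].
\]
Since $w(d)=w(e)+|b|$, this can be rewritten as
\begin{equation}\label{eq-convolution}
(1-\LL^{-1})^{n+r}\,\LL^{-w(d)}\,[\DDiv^d_\Lambda]
=\sum_{\substack{e\in\NN^I\\ e\equiv a}}\mu_e\LL^{-w(e)}*\mm_*\sigma_b,
\qquad b_i=\frac{d_i-e_i}{m_i},
\end{equation}
where $\sigma_b=0$ if some $b_i$ is negative. In each term $\min b_i\ge\delta-w(e)$. By
\eqref{eq-mu} and Lemma~\ref{lem-RR}, replacing $\sigma_b$ by $\sigma_\infty$ changes
that term by a class of dimension at most
\begin{equation}\label{eq-error}
-\eta\,w(e)+\eta\,\bigl(2g-\delta+w(e)\bigr)=\eta\,(2g-\delta).
\end{equation}
Make this replacement in all terms, restrict to $B_X$, and multiply by
$\LL^{ng}(1-\LL^{-1})^{-r}$, which has dimension at most $ng$. By
Lemma~\ref{lem-curves}, the left-hand side of \eqref{eq-convolution} becomes
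$[H_d]\LL^{-w(d)-n(1-g)}$. As $\mm_*\sigma_\infty=\LL^{-g(n+r)}[\mm]$, the right-hand
side becomes $\Theta_a$.
\end{proof}

\section{Comparison with the motivic Tamagawa number}\label{sec-compare}

\subsection{The Tamagawa number as a series}
Let $v\in\Lambda$. In the chart $\mathbf A^n$ of a maximal cone containing the support
of $v$, the arcs with contact orders $v$ are given by $\ord x_i=v_i$. They have motivic
volume $(1-\LL^{-1})^n\LL^{-|v|}$, and $\mu_{(X,\D_\epsilon)}$ has density
$\LL^{|v|-w(v)}$ on them. The local factor in \eqref{eq-tau} is therefore
\[
(1-\LL^{-1})^{n+r}\sum_{v\in\Lambda}\LL^{-w(v)}=G\bigl((\LL^{-1/m_i})_i\bigr).
\]
As in \cite[Proposition 8.3]{Fai}, the product in \eqref{eq-tau} means the value of
$\prod_{p\in\C}G(t)$ at $t_i=\LL^{-1/m_i}$. By Remark~\ref{rem-bilu},
\begin{equation}\label{eq-tau-series}
\tau=\kappa\sum_{e\in\NN^I}\LL^{-w(e)}\int_B\mu_e,
\qquad\text{where }\ \kappa=\Bigl(\frac{[J]\LL^{1-g}}{\LL-1}\Bigr)^r .
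\end{equation}

We also need to know which residue classes occur. Writing $-\sum\rho_i$ as a
non-negative integral combination of the $\rho_i$ produces a degree $d^0$ with
positive coordinates. Adding multiples of $qd^0$ shows that every class meeting
$\ker(\rho:\ZZ^I\to\ZZ^n)$ contains degrees with $\min d_i$ arbitrarily large.

\subsection{Recovering the Tamagawa number}

\begin{cor}\label{cor-sum}
If the $m_i\rho_i$ generate $\ZZ^n$, then every class $a$ contains degrees with
$\min d_i$ arbitrarily large, and
\[
\tau_a=\kappa\sum_{e\equiv a}\LL^{-w(e)}\int_B\mu_e,
\qquad\sum_a\tau_a=\tau .
\]
In particular, $h_d\to\tau$ if all $m_i$ equal $1$.
\end{cor}

\begin{proof}
The map $\rho\circ\mm:\ZZ^I\to\ZZ^n$ is onto, so $\ker\rho+\mm\ZZ^I=\ZZ^I$. This gives
the first claim. In a suitable basis of $\ZZ^I$, the map $\rho\circ\mm$ is a projection,
and so is the induced map $B\simeq J^n\times J^r\to J^n$. For $\varphi:Y\to B$, the class
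$([Y]*[\mm])|_{B_X}$ is that of the variety
\begin{equation}\label{eq-fibre}
\{(y,\beta)\in Y\times B\mid\rho(\mm\beta)=-\rho(\varphi(y))\},
\end{equation}
which is therefore $k$-isomorphic to $Y\times J^r$. The formulas now follow by linearity
from \eqref{eq-limit} and \eqref{eq-tau-series}. If all $m_i$ equal $1$, the hypothesis
holds and there is only one class.
\end{proof}

\begin{remark}
Suppose that all $m_i$ equal $1$. Translation in $B$ shows that
$\mu_e*[\mathrm{id}]=(\int_B\mu_e)[\mathrm{id}]$, so $\Theta_0$ is a constant motivic
function on $B_X\simeq J^r$. Since dimension over $k$ bounds relative dimension,
Theorem~\ref{thm-main} also gives the refinement \cite[Theorem 7.3]{Fai}, in which the
classes of the $f^*\D_i$ are fixed. The error has dimension at most
$(n+1)g-\frac12\min d_i$, where \cite{Fai} has $c-\frac14\min d_i$.
\end{remark}

\subsection{Why the residue classes cannot be avoided}
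Over any field, the Euler--Poincar\'e polynomial is a ring morphism from the Grothendieck
ring to $\ZZ[z]$. It sends $\LL$ to $z^2$, and a non-empty variety $Y$ to a polynomial of
degree $2\dim Y$ \cite[Chap.~2, \S3.5]{CNS}. Being defined through \'etale cohomology, it
factors through the modified ring. It follows that $[Y]\LL^{-\dim Y}$ does not have
negative dimension in $\widehat\M_k$.

\begin{prop}
If $m\ge2$, then $h_d$ has no limit as $\min d_i\to\infty$, and no subsequence tends to
$\tau$.
\end{prop}

\begin{proof}
The homomorphism $\rho\circ\mm:B\to J^n$ is surjective, so its kernel $\Gamma$ has
dimension $gr$, and \eqref{eq-fibre} has dimension $\dim Y+gr$. By \eqref{eq-mu}, every
$e\ne0$ therefore contributes a term of negative dimension to \eqref{eq-limit}. Thus
$\tau_a$ has negative dimension for $a\ne0$, whereas $\tau_0$ equals $[\Gamma]\LL^{-gr}$
up to terms of negative dimension. Hence $\tau_a\ne\tau_0$ for $a\ne0$.

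Choose $i$ with $m_i\ge2$, and write $-\rho_i=\rho(v)$ with $v\in\NN^I$ supported on a
face. No cone contains both $\rho_i$ and $-\rho_i$, so $v_i=0$. This gives a degree whose
$i$-th coordinate is $1$. So the class $0$ and some non-zero class both contain
arbitrarily large degrees, and $h_d$ has at least two limit points.

For the second claim, grade $\widehat\M_k$ by the exponent of $\LL$ in the finite group
$\frac1q\ZZ/\ZZ$. The homogeneous pieces are closed and each $h_d$ is homogeneous, so
every limit point is homogeneous. We check that $\tau$ is not. In weight at most $1+1/m$,
only configurations with at most one labelled point contribute to $\Eul(P)$ and $\Eul(Q)$,
with $P,Q$ as in \eqref{eq-PQ}. In these weights $\int_B\Eul(G)$ therefore agrees with
$1+[\C](G-1)$. By \eqref{eq-G}, \eqref{eq-mu} and \eqref{eq-tau-series},
\[
\tau=\kappa+\nu\,\kappa\,[\C]\,\LL^{-1-1/m}+\bigl(\text{terms of dimension}<-1/m\bigr),
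\]
where $\nu\ge1$ is the number of indices with $m_i=m$. The components of $\tau$ in the
distinct degrees $0$ and $-1/m$ are thus both non-zero.
\end{proof}

\begin{remark}
The discrepancy with \cite[Theorem 8.4]{Fai} has two sources. First, the final sum in its
proof only involves indices $e\equiv d$, so it does not tend to the whole Euler product.
Second, the condition $\pi(D)\in B_X$ is accounted for there by a division by $[J]^n$,
which ignores the torsion in the cokernel of $\rho\circ\mm:\ZZ^I\to\ZZ^n$. For example,
if $k=\mathbf C$, $X=\PP^1$ and $\mm=(2,2)$, then $\Gamma\simeq J\times J[2]$, and the
leading term of $\sum_a\tau_a$ is $4^g$ times that of $\tau$. So the hypothesis of
Corollary~\ref{cor-sum} cannot be dropped.
\end{remark}

\end{document}
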